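\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\newtheorem{teor}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}

\begin{document}

\title[Covering and pairwise generating the symmetric group]{On the exact covering and pairwise generation numbers of the symmetric group of even degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\sigma(S_n)$ be the least number of proper subgroups covering the symmetric group $S_n$, and let $\omega(S_n)$ be the largest number of elements any two of which generate it. We compute both numbers for every even $n\ge16$. This completes the determination of $\sigma(S_n)$ in all degrees. It also shows that, for $n\ge16$, the equality $\omega(S_n)=\sigma(S_n)$ holds if and only if $n$ is odd or divisible by $6$. In the remaining degrees the difference is asymptotic to $\frac14\binom{n}{\lfloor n/3\rfloor}$.
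\end{abstract}
\maketitle

\section{Introduction}

The covering number $\sigma(G)$ of a noncyclic finite group $G$, introduced by J.H.E.~Cohn \cite{Cohn}, is the least size of a family of proper subgroups with union $G$. For odd $n\ge3$ one has $\sigma(S_n)=2^{n-1}$ by \cite{M,KNS}. For even $n$, A.~Mar\'oti \cite{M} found the asymptotic value $\frac12\binom n{n/2}$, and E.~Swartz \cite{Sw} found the exact value when $6$ divides $n$. The even degrees up to $14$ have been settled individually, see \cite{AAS,KNS,OS}. This leaves the degrees $n\ge16$ with $n\equiv\pm2\pmod 6$.

Following M.W.~Liebeck and A.~Shalev \cite{LS}, one also considers the largest size $\omega(G)$ of a subset of $G$ in which any two distinct elements generate $G$. No two such elements lie in a common proper subgroup, so $\omega(G)\le\sigma(G)$. S.R.~Blackburn \cite{B} showed that equality holds for $S_n$ when $n$ is odd and large, and L.~Stringer \cite{St} extended this to all odd $n\ge17$. For even $n$, F.~Fumagalli, M.~Garonzi and A.~Mar\'oti \cite{FGM} proved that, for $n$ large,
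\[
\frac12\binom n{n/2}\le\omega(S_n)\le\sigma(S_n)\le\frac12\binom n{n/2}+\sum_{i=1}^{\lfloor n/3\rfloor}\binom ni ,
\]
and they identified the permutations with three cycles as the obstacle to exact values. Alternating groups are treated in \cite{FGG}.

We determine both numbers.

\begin{teor}\label{sigma}
Let $n\ge16$ be even and let $m=\lfloor n/3\rfloor$. If $n\ne18,22$, then
\[
\sigma(S_n)=\frac12\binom n{n/2}+\sum_{i=0}^{m}\binom ni-
\begin{cases}
\binom nm&\text{if }n\equiv0\pmod6,\\[2pt]
0&\text{if }n\equiv2\pmod6,\\[2pt]
\binom n{m-1}&\text{if }n\equiv4\pmod6.
\end{cases}
\]
For $n=18$ and $n=22$ the right-hand side must be decreased by $\binom n2$.
\end{teor}

The case $n\equiv0\pmod6$ is Swartz's theorem. With the results quoted above, $\sigma(S_n)$ is now known for every $n\ge3$.

\begin{teor}\label{omega}
Let $n\ge16$ be even and let $m=\lfloor n/3\rfloor$. If $n\ne22,26$, then
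\[
\sigma(S_n)-\omega(S_n)=
\begin{cases}
0&\text{if }n\equiv0\pmod6,\\[2pt]
\left\lceil\frac13\big(\binom n{m-1}+\binom n{m-2}\big)\right\rceil&\text{if }n\equiv2\pmod6,\\[4pt]
\left\lceil\frac12\big(\binom nm-\binom n{m-1}\big)\right\rceil&\text{if }n\equiv4\pmod6.
\end{cases}
\]
The difference is $47850$ for $n=22$ and $296119$ for $n=26$.
\end{teor}

Together with Stringer's result, this gives $\omega(S_n)$ for all $n\ge16$. In that range $\omega(S_n)=\sigma(S_n)$ precisely when $n$ is odd or divisible by $6$. We do not treat $\omega(S_n)$ for $n\le15$. The first values are as follows.
\[
\begin{array}{c|cccccc}
n&16&18&20&22&24&26\\\hline
\sigma(S_n)&11500&36773&152838&558472&1888233&7734287\\
\omega(S_n)&10226&36773&146055&510622&1888233&7438168
\end{array}
\]

Here is an outline of the proofs. The stabilizers of sets of size well below $n/3$ are accounted for by the cycle types used in \cite{Sw}. When $3\nmid n$, no weighting of the elements can account for the sizes near $n/3$, because there is a fractional covering of weight less than $\sigma(S_n)$. We use instead two inequalities for families of sets, one proved by an eigenvalue argument and one by coupling random partitions. They are related to the work of D.J.~Kleitman \cite{K} and of P.~Frankl and A.~Kupavskii \cite{FK} on families containing no partition.

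For Theorem \ref{omega} we first construct an optimal family of partitions into three parts by Baranyai's method. We then choose permutations with these orbits, along with the $n$-cycles of \cite{FGM}. The plan of choosing one element from each of many prescribed sets is Blackburn's. We replace his use of the local lemma by a theorem of P.E.~Haxell.

The classification of finite simple groups enters only through Lemma \ref{prim}.

\section{Combinatorial tools}

Throughout, $\Omega=\{1,\dots,n\}$. We need the following result from \cite{H}.

\begin{teor}[Haxell]\label{haxell}
Let the vertex set of a graph of maximum degree at most $\delta$ be partitioned into nonempty classes of size at least $2\delta$. Then some independent set contains a vertex from every class.
\end{teor}

Fix $W\subseteq\Omega$, and call $(|X|,|X\cap W|)$ the \emph{profile} of $X\subseteq\Omega$. For $W=\varnothing$ the next lemma is a known form of Baranyai's theorem \cite{Ba}, see \cite{CFH}. The proof is the usual flow argument \cite{BS}.

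\begin{lemma}\label{bar}
Consider a finite list of triples of profiles, each triple having sum $(n,|W|)$. Suppose that no profile occurs more often than there are subsets of $\Omega$ with that profile. Then the triples can be realized by ordered partitions of $\Omega$ all of whose parts are distinct.
\end{lemma}

\begin{proof}
We distribute the points one at a time, in all the partitions simultaneously. Let $P$ be the set of points already placed. The \emph{state} of a part is the pair $(\pi,S)$ formed by its required profile and its present content. Let $c(\pi,S)$ be the number of sets $X$ of profile $\pi$ with $X\cap P=S$. We maintain the condition that at most $c(\pi,S)$ parts are in state $(\pi,S)$. It holds at the start, and at the end it is the assertion.

Let $v$ be the next point, and let $W'\in\{W,\Omega\setminus W\}$ contain $v$. The proportion $\theta(\pi,S)$ of the $c(\pi,S)$ sets that contain $v$ is the number of points of $W'$ which the part still needs, divided by $|W'\setminus P|$. So the three values of $\theta$ in a partition add up to $1$.

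Regard each part as an edge of weight $\theta$ joining its partition to its state, in a bipartite multigraph. By the integrality of flows, the weights can be rounded to $0$ or $1$ so that the sum at each vertex is rounded up or down. Put $v$ in the parts of weight $1$. Each partition receives $v$ once. Since $\theta c$ is an integer, at most $\theta c$ parts in a given state receive $v$ and at most $(1-\theta)c$ do not. This is the condition for $P\cup\{v\}$.
\end{proof}

The next lemma is a standard eigenvalue bound for Kneser graphs, of the kind used in \cite{Lo}.

\begin{lemma}\label{cov}
Let $a,b\ge1$ with $a+b\le n$, and let $(X,Y)$ be a uniformly random pair of disjoint subsets of $\Omega$ of sizes $a$ and $b$. For all real functions $f,u$,
\[
\operatorname{Cov}(f(X),u(Y))^2\le\frac{ab}{(n-a)(n-b)}\operatorname{Var}f(X)\,\operatorname{Var}u(Y).
\]
\end{lemma}

\begin{proof}
Let $R_k$ be the inclusion matrix mapping functions on $k$-sets to functions on $(k+1)$-sets. We have $R_k^{\top}R_k=R_{k-1}R_{k-1}^{\top}+(n-2k)\mathrm{Id}$. By induction, $\|R_k\|^2\le k(n-k-1)$ on functions of mean zero. With respect to the uniform probability measures, the averaging operator $R_k/(k+1)$ therefore has squared norm at most $\frac{k(n-k-1)}{(k+1)(n-k)}$ on such functions. Conditional expectation given $\Omega\setminus X$ is the product of these operators for $b\le k<n-a$. The product of the bounds is $\frac{ab}{(n-a)(n-b)}$, and Cauchy--Schwarz finishes the proof.
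\end{proof}

\section{Cycle types and maximal subgroups}

From now on $n\ge16$ is even and $G=S_n$. Put
\[
h=n/2,\qquad m=\lfloor n/3\rfloor,\qquad N_s=\binom ns,\qquad B=N_h/2 .
\]
Then $B<2^n/10$, and $N_{i-1}<N_i/2$ for $1\le i\le m$. A \emph{bisection} is a partition of $\Omega$ into two sets of size $h$. The \emph{level} of an integer $s$, or of a set of size $s$, is $\min(s,n-s)$. Define $r,p,D$ by the following table, and let $K=\{1,\dots,r\}$.
\[
\begin{array}{c|ccc}
n&r&p&D\\\hline
3m&m-1&m&\varnothing\\
3m+1&m-2&m+1&\{m-1\}\\
3m+2&m-3&m+2&\{m-2,m-1\}
\end{array}
\]
Thus $r\ge3$ is odd, $p$ is even, and $n=r+2p+1\le3r+11$. We make one exception. If $r=5$, that is, if $n\in\{18,22,26\}$, we delete $2$ from $K$, and for $n=22,26$ we add it to $D$. Set
\[
F=1+B+\sum_{i\in K}N_i,\qquad L=\sum_{i\in D}N_i<N_m .
\]
Theorems \ref{sigma} and \ref{omega} state that $\sigma(G)=\sigma_0$ and $\omega(G)=\omega_0$, where
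\[
\begin{array}{c|cc}
n&\sigma_0&\omega_0\\\hline
3m&F&F\\
3m+1&F+N_m&F+\lfloor(N_m+L)/2\rfloor\\
3m+2&F+N_m+L&F+N_m+\lfloor2L/3\rfloor
\end{array}
\]

We use the following cycle types $T_0$ and $T_i$ $(i\in K)$, taken from \cite{Sw}.
\begin{itemize}
\item $T_0=(a_0,n-a_0)$, where $a_0$ is the odd one of $h-1$ and $h-2$.
\item $T_1=(1,h-2,h+1)$.
\item $T_2=(2,h-1,h-1)$ if $h$ is even, and $T_2=(2,h-4,h+2)$ if $h$ is odd.
\item For $i\ge3$, $T_i=(i,b,c)$, where $b+c=n-i$, exactly two entries are odd, and $c-b\ge0$ is as small as possible. Thus $c-b\le2$ and $c<h$.
\end{itemize}
We also need the types
\begin{align*}
U&=(m,m,m+1),&U_i&=(i,m,2m+1-i)&&\text{if }n=3m+1,\\
U&=(m,m+1,m+1),&U_i&=(i,m+1,2m+1-i)&&\text{if }n=3m+2,
\end{align*}
where $i\in D$, and $V=(m-1,m,m+3)$ if $n=3m+2$.

All these types except $T_0$ are called \emph{standard}. A standard type has two odd entries and one even entry, none equal to $h$ and none exceeding $h+2$. A permutation of standard type is therefore odd and preserves no bisection. Its nontrivial invariant sets are its three orbits and their complements.

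\begin{lemma}\label{upper}
We have $\sigma(G)\le\sigma_0$ and $\omega(G)\le\omega_0$.
\end{lemma}

\begin{proof}
Consider the $F$ subgroups consisting of $A_n$, the stabilizers of bisections, and the stabilizers of sets with size in $K$. Let $g$ lie in none of them. Then $g$ has an odd number of cycles, none of length $h$. At least two have odd length, since a permutation with only even cycles preserves a bisection. All lengths exceed $r$, except that for $r=5$ there may be one $2$-cycle (not two, as $4\in K$).

If $g$ had five or more cycles, we would get $n\ge2(r+2)+3(r+1)>3r+11$, or else $r=5$ and $n\ge28$. So $g$ has three cycles, two of odd length. This is impossible for $n=3m$. For $n=3m+1$ the type of $g$ is $U$ or some $U_i$. For $n=3m+2$ it is $U$, $V$, some $U_i$, or one of
\[
(m-1,m-1,m+4),\qquad(m-2,m-1,m+5),\qquad(2,7,17),
\]
the last occurring only for $n=26$.

To cover $G$ it thus suffices to add the stabilizers of the $m$-sets if $n=3m+1$, and those of the sets with size in $D\cup\{m\}$ if $n=3m+2$. This gives $\sigma(G)\le\sigma_0$.

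Now give weight $1$ to the $F$ subgroups above. If $n=3m+1$, give weight $1/2$ to the stabilizers of sets with size in $D\cup\{m\}$. If $n=3m+2$, give weight $2/3$ for the sizes in $D$ and $1/3$ for the sizes $m$ and $m+1$, noting that $N_{m+1}=2N_m$. Every element lies in subgroups of total weight at least $1$. Each subgroup contains at most one member of a pairwise generating set, so $\omega(G)$ is at most the total weight. Its integer part is $\omega_0$.
\end{proof}

The two larger entries of $T_i$ $(i\in K)$ have levels in $[p,h)$, and level $p$ occurs only in $T_r=(r,p,p+1)$ and possibly in $T_1$. For $T_1$ and $T_2$ this follows from $h=p+(r+1)/2$, since $r\ge9$ if $h$ is odd and $2\in K$.

For $p\le s<h$, let $\ell_s$ be the number of entries of level $s$ in a list containing $N_i$ copies of $T_i$ for each $i\in K$, increased by $1$ if $s=a_0$. Put $w=(m+2)/m$ and
\[
c_s=\begin{cases}0&\text{if }n=3m,\\ wN_m&\text{if }n=3m+1\text{ and }s=m+1,\\ 2N_m&\text{otherwise.}\end{cases}
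\]

\begin{lemma}\label{room}
For $p\le s<h$ we have $\ell_s+c_s\le N_s$.
\end{lemma}

\begin{proof}
For odd $i$ the entries of $T_i$ have distinct levels. Hence
\begin{equation}\label{tail}
\ell_s\le N_r+2N_{r-1}+N_{r-2}+\dots+N_1+2N_0<\tfrac83N_r .
\end{equation}
Also $\ell_p\le N_r+N_1<\frac54N_r$.

If $n=3m$, then $\frac54N_r<N_m$ and $\frac83N_r<\frac43N_m<N_{m+1}$.

If $n=3m+1$, then $N_r<N_m/4$. So $\ell_{m+1}+c_{m+1}<(\frac5{16}+\frac75)N_m<\frac{11}6N_m\le N_{m+1}$. For $s\ge m+2$ and $m\ge7$ we have $\ell_s+c_s<\frac83N_m<\frac{35}{12}N_m\le N_s$. For $m=5$ we have $\frac83N_3+2N_5<N_7$ directly.

If $n=3m+2$, then $N_r<N_m/8$ and $\ell_s+c_s<3N_m\le N_{m+2}$.
\end{proof}

We turn to the transitive maximal subgroups.

\begin{lemma}\label{prim}
\begin{enumerate}
\item The only transitive maximal subgroup of $G$ containing an element of type $T_0$ is $A_n$.
\item No proper primitive subgroup of $G$ contains an element of standard type.
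\item An $n$-cycle lies in at most $n^2$ primitive maximal subgroups, and in none if $n=16$. Each of them has order at most $2^n$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The two cycle lengths are coprime, so the element preserves no nontrivial block system. One of its powers is an $a_0$-cycle. By \cite[Corollary 1.3]{J}, a primitive group containing a nontrivial cycle with at least three fixed points contains $A_n$.

(2) Let $g$ have standard type. Some nontrivial power of $g$ is supported on its cycle of even length. This length is less than $h$ unless the type is $T_1$ and $h$ is odd, and in that case $g^{h+1}$ moves $h-2$ points.

We use the classification of Guralnick and Magaard \cite{GM}, as it can be read from \cite[Theorem 4 and Table 2]{BG}. A primitive group of even degree $n$ with a nonidentity element moving fewer than $n/2$ points is one of the following:
\begin{itemize}
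\item[(a)] $A_l$ or $S_l$ acting on $j$-sets, with $1\le j<l/2$;
\item[(b)] a subgroup of $S_a\wr S_b$ in product action, with $a\ge5$ and $b\ge2$;
\item[(c)] $\mathrm{Sp}_{2l}(2)$ on the quadratic forms of minus type, or $\mathrm O^+_{2l}(2)$ on the nonsingular vectors, with $l\ge3$.
\end{itemize}

In (a) suppose $j\ge2$. An element of $S_l$ has at least $(l-1)/2$ orbits on pairs, and by \cite{LW} it has at least as many on $j$-sets. So $l\le7$ and $n\in\{10,15,21,35\}$, a contradiction. Thus $j=1$ and the group is $G$.

In (b) the number $a$ is even, so the base group consists of even permutations. If $b\ge3$, a transposition of coordinates is even too. Hence $b=2$ and $g$ is conjugate to a map $(u,v)\mapsto(v,u^y)$. Then $g^2$ is conjugate to $(y,y)$ and has at least $a$ cycles. But $g^2$ has four cycles.

In (c) the second group embeds in the first, by identifying $v$ with the form $Q+(\cdot,v)^2$. The first group is simple, so it contains no odd permutation.

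(3) By \cite[Theorem 1.2]{J}, a proper primitive group of even degree containing an $n$-cycle lies between $\mathrm{PGL}_e(q)$ and $\mathrm{P\Gamma L}_e(q)$, where $n=(q^e-1)/(q-1)$. Here $q$ is odd and $e$ is even, which excludes $n=16$. Since $e$ determines $q$, there are at most $n$ conjugacy classes of such maximal subgroups $H$. An $n$-cycle $g$ lies in $|G:H|\,|g^G\cap H|/|g^G|\le n$ conjugates of $H$. Counting frames gives $|H|\le n^{e+2}$. This is at most $2^n$, because either $e=2$, or $n\ge40$ and $e<1+\log_3n$.
\end{proof}

Suppose that an element $g$ of standard type preserves a partition into $k\ge3$ blocks of size $d\ge2$. There are three possible \emph{shapes}, according to the number of cycles that $g$ has on the blocks.
\begin{itemize}
\item[(S1)] One cycle. Then $k$ divides all three cycle lengths, and $g$ preserves $k^2$ such partitions.
\item[(S2)] Two cycles. One orbit $X$ of $g$ is a union of blocks. The other two are spread evenly over the remaining $s$ blocks, so $s$ divides both of their lengths and is odd. Given $X$ and $k$, the element $g$ preserves $s$ such partitions. Since $|X|\le h+2<2n/3$, we have $s\ne1$. Thus $s\ge3$ and $k\ge4$.
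\item[(S3)] Three cycles. Then $d$ divides all three lengths, and the partition is unique.
\end{itemize}
A standard type has a common divisor $t>1$ only if it is of the form $T_i=(i,b,b)$ with $i$ even and $b$ odd. Then $t$ is odd, $b/t$ is odd and at least $3$, and $n\ge8t\ge24$. In particular, (S1) requires $k$ odd and $d\ge8$ even, while (S3) requires $d$ odd.

For a divisor $k$ of $n$ with $3\le k\le h$, let $I_k=n!/(d!^kk!)$ be the number of partitions into $k$ blocks of size $d=n/k$. An $n$-cycle preserves exactly one of them. Let $\varphi_k$ be the largest number preserved by an $n$-cycle or by an element of standard type. If $d$ divides two cycle lengths, it divides all three. So the list above gives
\[
\varphi_k\le k-1\ \text{ if }n\le22\text{ or }d=2,\qquad \varphi_3\le9,\qquad\varphi_4\le12,\qquad\varphi_k\le k^2+k .
\]

\begin{lemma}\label{impr}
If $n\ge18$, then $\sum_{k\ge4}3^n\varphi_k/I_k<101$. For all $n\ge16$ and $k\ge3$ we have $2^{n-1}\varphi_k<I_k$.
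\end{lemma}

\begin{proof}
Write $\rho(d,k)=3^{dk}d!^kk!/(dk)!$. Then
\[
\frac{\rho(d+1,k)}{\rho(d,k)}=\prod_{j=1}^k\frac{3(d+1)}{dk+j},\qquad
\frac{\rho(d,k+1)}{\rho(d,k)}=3^d\Big/\binom{dk+d-1}{d-1}.
\]
The first ratio is at most $1$ for $k\ge4$ and $d\ge2$. We have the following upper bounds.
\[
\begin{array}{c|cccccc}
(d,k)&(2,9)&(3,6)&(2,10)&(4,5)&(5,4)&(2,11)\\
\rho&11.25&2.04&5.33&1.37&7.14&2.29\\\hline
(d,k)&(2,12)&(6,4)&(6,5)&(4,6)&(4,7)&(3,8)\\
\rho&0.9&2.94&0.019&0.063&0.002&0.031
\end{array}
\]
For $n=18,20,22$ the sum is at most $100.2$, $75$, $23$ respectively.

Let $n\ge24$. The term $k=4$ is less than $36$. The term $k=h$ is less than $10$, since $(k-1)\rho(2,k)$ decreases for $k\ge12$. The terms $k=5,6,7$ add up to less than $3.4$. The others add up to at most $\sum_{k\ge8}(k^2+k)\rho(3,k)<2.6$, since consecutive terms of this series have ratio less than $1/9$.

The second claim follows from the first when $n\ge18$ and $k\ge4$. For $n=16$ it follows from $I_4>I_8=2027025$. For $k=3$, note that $I_3=2858856$ when $n=18$, and that $2^n/I_3$ decreases with $n$.
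\end{proof}

\section{Proof of Theorem \ref{sigma}}

Let $\mathscr C$ be a covering of $G$ by maximal subgroups. By Lemma \ref{upper} it suffices to prove $|\mathscr C|\ge\sigma_0$.

Put $\chi(X)=1$ if the stabilizer of $X$ belongs to $\mathscr C$, and $\chi(X)=0$ otherwise. Let $y_s=y_{n-s}$ be the mean of $\chi$ on $s$-sets. The number of intransitive members of $\mathscr C$ is $\sum_{1\le s<h}N_sy_s$. For a type $T$, let $\varepsilon_T$ be the probability that $\chi$ vanishes on every part of a uniformly random ordered partition with part sizes $T$. Clearly
\begin{equation}\label{basic}
y_{a_0}+\varepsilon_{T_0}\ge1,\qquad y_a+y_b+y_c+\varepsilon_{(a,b,c)}\ge1 .
\end{equation}
The second inequality is essentially Kleitman's lemma \cite{K}. The next two lemmas strengthen it near $n/3$.

\begin{lemma}\label{one}
If $n=3m+1$, then
\[
N_{m-1}y_{m-1}+N_my_m+wN_m(y_{m+1}+\varepsilon_U)+2N_m(y_{m+2}+\varepsilon_{U_{m-1}})\ge N_m .
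\]
\end{lemma}

\begin{proof}
Put $\alpha=1-y_m$ and $\beta=y_{m-1}$. Let $\xi^2=\alpha-\alpha^2$ and $\eta^2=\beta-\beta^2$, with $\xi,\eta\ge0$, be the variances of $\chi$ on $m$-sets and on $(m-1)$-sets. Also put
\[
\gamma=\frac{N_{m-1}}{N_m}=\frac m{2m+2},\qquad\lambda=\frac m{2m+1},\qquad\kappa=\sqrt{\frac{m(m-1)}{(2m+1)(2m+2)}} .
\]
The probability that $\chi$ vanishes on the first two parts of a random partition of type $(a,b,c)$ is at most $y_c+\varepsilon_{(a,b,c)}$. So Lemma \ref{cov} gives
\[
y_{m+1}+\varepsilon_U\ge\alpha^2-\lambda\xi^2,\qquad y_{m+2}+\varepsilon_{U_{m-1}}\ge\alpha(1-\beta)-\kappa\xi\eta .
\]
Divide the desired inequality by $N_m$. The difference of its two sides is then at least
\begin{align*}
&\gamma\beta-\alpha+w(\alpha^2-\lambda\xi^2)+2(\alpha-\alpha\beta-\kappa\xi\eta)\\
&\qquad=\big(\gamma\beta^2-2\alpha\beta+(1+w)\alpha^2\big)+\big(\gamma\eta^2-2\kappa\xi\eta+(1-w\lambda)\xi^2\big).
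\end{align*}
Since $1+w=1/\gamma$ and $1-w\lambda=\kappa^2/\gamma$, this equals $\big((\gamma\beta-\alpha)^2+(\gamma\eta-\kappa\xi)^2\big)/\gamma\ge0$.
\end{proof}

\begin{lemma}\label{two}
If $n=3m+2$, then
\[
N_m(y_m+2y_{m+1}+\varepsilon_U)+\sum_{i\in D}N_i(y_i+2y_{2m+1-i}+2\varepsilon_{U_i})\ge N_m+L .
\]
\end{lemma}

\begin{proof}
Fix $i\in D$. Choose a random partition $(X,Y,Z)$ of type $U$ and a random $i$-subset $E$ of $X$. Put $Y'=Y\cup(X\setminus E)$ and $Z'=Z\cup(X\setminus E)$. Both $(E,Y,Z')$ and $(E,Z,Y')$ are uniformly random partitions of type $U_i$.

Let $\nu$ be the number of partitions among $(X,Y,Z)$, $(E,Y,Z')$, $(E,Z,Y')$ on whose parts $\chi$ vanishes. We claim that
\[
\chi(X)+\chi(Y)+\chi(Z)+\chi(E)+\chi(Y')+\chi(Z')+\nu\ge2 .
\]
If $\chi(E)=1$, the first partition contributes a further $1$. If $\chi(E)=0$, the other two partitions contribute $1$ each, through different terms. This proves the claim. Taking expectations,
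\[
(y_m+2y_{m+1}+\varepsilon_U)+(y_i+2y_{2m+1-i}+2\varepsilon_{U_i})\ge2 .
\]
Multiply by $N_i$, sum over $i\in D$, and add $N_m-L$ times inequality \eqref{basic} for $U$.
\end{proof}

Now add together inequality \eqref{basic} for $T_0$, then $N_i$ times inequality \eqref{basic} for $T_i$ for each $i\in K$, and the inequality of Lemma \ref{one} or \ref{two} if one applies. For $s<p$ the coefficient of $y_s$ is $N_s$ or $0$. For $p\le s<h$ it is at most $\ell_s+c_s\le N_s$, by Lemma \ref{room}. We obtain
\begin{equation}\label{sum}
\sum_{1\le s<h}N_sy_s+\varepsilon_{T_0}+\sum_{T\text{ standard}}\lambda_T\varepsilon_T\ge\sigma_0-B
\end{equation}
with explicit coefficients $\lambda_T\ge0$. The types $T_i$ contribute $\sum_{i\in K}N_i$ to $\sum\lambda_T$. The other types contribute $(w+2)N_m\le N_{m+1}+N_{m+2}$ if $n=3m+1$, and $N_m+2L\le N_m+N_{m+1}$ if $n=3m+2$. Hence $B+\sum\lambda_T\le2^{n-1}$.

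Let $\pi_T(H)$ be the proportion of the elements of type $T$ that lie in $H$. If $\chi$ vanishes on the orbits of an element of type $T_0$ or of standard type, that element must lie in a transitive member of $\mathscr C$. Thus $\varepsilon_T\le\sum_H\pi_T(H)$, where $H$ runs over the transitive members. Likewise $1\le\sum_H\pi_{(n)}(H)$. So \eqref{sum} yields
\[
\sigma_0\le\sum_{1\le s<h}N_sy_s+\sum_H\Big(B\pi_{(n)}(H)+\pi_{T_0}(H)+\sum_T\lambda_T\pi_T(H)\Big).
\]

It remains to check that each bracket is at most $1$. It equals $1$ when $H$ is $A_n$ or the stabilizer of a bisection. If $H$ is imprimitive with $k\ge3$ blocks, it is at most $2^{n-1}\varphi_k/I_k<1$, by Lemmas \ref{prim} and \ref{impr}. If $H\ne A_n$ is primitive, it is at most $2^nB/(n-1)!<1$, by Lemma \ref{prim}. Therefore $\sigma_0\le|\mathscr C|$. \qed

\section{Proof of Theorem \ref{omega}}

By Lemma \ref{upper} it suffices to find $\omega_0$ pairwise generating elements. We first choose their orbits. Say that a partition \emph{uses} its parts and their complements.

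\begin{prop}\label{family}
There is a family $\mathscr T$ of $\omega_0-B-1$ partitions of $\Omega$, of standard types, such that no set is used by two members and some set of size $a_0$ is used by none. If $n=16$, the point $1$ lies in the largest part of every member of type $(5,5,6)$.
\end{prop}

\begin{proof}
We ask for $N_i$ members of type $T_i$ for each $i\in K$, and for the following further members.
\begin{itemize}
\item If $n=3m+1$: $N_i$ of type $U_i$ for each $i\in D$, and $\lfloor(N_m-L)/2\rfloor$ of type $U$.
\item If $n=3m+2$, with $q=\lceil L/3\rceil$: $N_m-q$ of type $U$, $q$ of type $V$, $N_{m-1}-q$ of type $U_{m-1}$, and $N_i$ of type $U_i$ for the other $i\in D$.
\end{itemize}
This list has length $\omega_0-B-1$. It has at most $N_s$ entries of each level $s<p$. In particular, for $n=3m+2$ and $s=m+1$ there are $2N_m+L-3q\le N_{m+1}$ of them. For $s\ge p$ the types $U,U_i,V$ give at most $c_s$ entries of level $s$. By Lemma \ref{room} there are at most $N_s$ in all, and fewer if $s=a_0$. So any realization of the list leaves a set of size $a_0$ unused.

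Lemma \ref{bar} makes the parts distinct, but we must also prevent a part from being the complement of another. This concerns only the types $T_1$ and $(2,h-4,h+2)$, since no other type has an entry exceeding $h$.

\smallskip
\noindent\emph{Step 1.} We realize the whole list except for $T_1$, and except for $T_2$ when $h$ is odd and $n\ge34$. If $n\notin\{16,22,26,30\}$, all the entries concerned are less than $h$, and we apply Lemma \ref{bar} with $W=\varnothing$.

Take $W=\{1\}$ for $n=16$, and $W=\{1,2\}$ for $n=22,26,30$. We prescribe how many points of $W$ lie in each part. The notation $xyz^{[N]}$ means that $N$ members have $x,y,z$ points of $W$ in their three parts.

For the type $(2,h-4,h+2)$ take $200^{[1]}$, $110^{[2(n-2)]}$ and $020^{[\binom{n-2}2]}$. For each other $T_i$, give the first parts the profiles of the $N_i$ sets of size $i$. If a point of $W$ remains, it goes to the second part, and if another remains, it goes to the third. The other types are treated as follows.
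\[
\begin{array}{c|c|l}
16&(4,5,7)&100^{[455]},\ 010^{[1365]}\\
&(5,5,6)&001^{[1274]}\\\hline
22&(6,7,9)&200^{[4845]},\ 101^{[31008]},\ 011^{[38760]}\\
&(7,7,8)&200^{[15314]},\ 110^{[6184]},\ 101^{[26352]}\\\hline
26&(6,9,11)&200^{[10626]},\ 101^{[85008]},\ 011^{[134596]}\\
&(7,8,11)&011^{[296119]}\\
&(7,9,10)&200^{[42504]},\ 110^{[60952]},\ 101^{[208240]},\ 020^{[49985]}\\
&(8,9,9)&200^{[134596]},\ 110^{[396089]},\ 020^{[295843]},\ 011^{[439628]}
\end{array}
\]
There are $\binom{|W|}j\binom{n-|W|}{s-j}$ sets of profile $(s,j)$. Adding up shows that each profile with $s<p$ occurs exactly this often, except that for $n=26$ the profiles $(9,0)$ and $(9,1)$ each occur once less. For $p\le s<h$ we check the cases in turn.
\begin{itemize}
\item For $n=16$, a size occurs at most $2620<\binom{15}5$ times.
\item For $n=22$ and $n=26$ we always have $j\le1$. A size occurs at most $117117<\binom{20}8$ and $624629<\binom{24}{10}$ times, respectively.
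\item For $n=30$, the profiles $(10,0)$, $(10,1)$, $(11,0)$, $(11,1)$, $(11,2)$ occur $1184040$, $13123110$, $10640566$, $18002066$, $378$ times. The available numbers are $13123110$, $13813800$, $21474180$, $26246220$, $6906900$. Each larger size has $j\le1$ and occurs fewer than $\binom{28}{10}$ times.
\end{itemize}
The size $h+2$ occurs at most $N_2$ times, always with $j=0$. So Lemma \ref{bar} applies. The complement of a part of size $h+2$ contains $W$, whereas no part of size $h-2$ does. Hence no set is used twice.

\smallskip
\noindent\emph{Step 2.} Let $h$ be odd and $n\ge34$. We add the members of type $T_2$ one at a time. Given a $2$-set $X$, we need a set $Y\subseteq\Omega\setminus X$ of size $h-4$ such that $Y$ and $X\cup Y$ are unused. There are $\binom{n-2}{h-4}$ candidates, and each earlier part of level $h-4$ or $h-2$ excludes at most one.

Both levels are odd, so each $T_i$ with odd $i\ge3$ has at most one entry of these levels. For $n=34$ and $n=38$, the sum in \eqref{tail} therefore bounds the number of excluded candidates by $\frac83N_r+L$. This is less than $2.8\cdot10^8<\binom{32}{13}$ and $2.2\cdot10^9<\binom{36}{15}$, respectively.

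For $n\ge42$ only the types $T_i$ with $i\le10$ reach these levels, and they exclude fewer than $4N_{10}$ candidates. The inequality $4N_{10}<\binom{n-2}{h-4}$ holds for $n=42$. It persists when $n$ increases by $2$, because the right side at least doubles and the left side does not.

\smallskip
\noindent\emph{Step 3.} We add the members of type $T_1$ in the same way. Each point has $\binom{n-1}{h-2}$ candidates for its middle part, and each earlier part of level $h-2$ or $h-1$ excludes at most one. For $n=24$ and $n\ge28$ only the $T_i$ with $i\le6$ reach these levels, and $4N_6<\binom{n-1}{h-2}$ by the same induction from $n=24$. In the other degrees, the total number of entries of these two levels is as follows.
\[
\begin{array}{c|ccccc}
n&16&18&20&22&26\\\hline
\text{entries}&4486&16356&23049&118932&627606\\
\binom{n-1}{h-2}&5005&19448&75582&293930&4457400
\end{array}
\]
So a candidate is always available.
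\end{proof}

We now define $\omega_0-1$ disjoint subsets of $G$, called \emph{cells}. The cell of a bisection consists of the $n$-cycles preserving it. The cell of a member of $\mathscr T$ consists of the permutations whose orbits are its three parts.

Let $\mathscr H$ be the family of maximal subgroups that are either imprimitive with at least three blocks, or primitive and different from $A_n$. Two elements of different cells are odd, have no common nontrivial invariant set, and preserve no common bisection. So they generate $G$ unless they lie in a common member of $\mathscr H$.

\begin{lemma}\label{degree}
Let $g$ belong to a cell $C_0$. Then
\[
\sum_{g\in H\in\mathscr H}\ \sum_{C\ne C_0}\frac{|C\cap H|}{|C|}<\frac12 ,
\]
where $C$ runs over the cells.
\end{lemma}

\begin{proof}
Put $\mu(H)=\sum_C|C\cap H|/|C|$, summed over all cells. The cells of $n$-cycles contribute $B\pi_{(n)}(H)$ to $\mu(H)$.

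Assume first that $n\ge18$. By Lemma \ref{prim}, the sum of $\mu(H)$ over the primitive $H\in\mathscr H$ containing $g$ is at most $n^24^n/(10(n-1)!)<0.01$.

Let $H$ be the stabilizer of a partition $\mathcal P$ into $k\ge3$ blocks of size $d$. The $n$-cycles contribute $B/I_k$. Let $M$ be the largest trinomial coefficient $n!/(a!\,b!\,c!)$. Then $M<3^n/22$, since this holds for $n=18$ and $M$ at most triples when $n$ increases by $1$.

Fix a type $(a,b,c)$ and one of the shapes (S1)--(S3). Let $f\in\{k^2,s,1\}$ be the number of partitions of that shape preserved by one element. Let $R$ be the number of ordered partitions $(X,Y,Z)$ of sizes $a,b,c$ that meet the blocks of $\mathcal P$ as the shape requires. They are all equivalent under $H$. Choose $(X,Y,Z)$ uniformly among all ordered partitions of these sizes, and then a random permutation with these orbits. By symmetry it preserves $\mathcal P$ with the given shape with probability $f/I_k$. Hence, for each of the $R$ compatible partitions, the proportion of permutations with those orbits that do so is
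\[
\frac{f}{I_kR}\cdot\frac{n!}{a!\,b!\,c!}\le\frac{fM}{I_kR}.
\]

Here we order the parts so that $X$ is the union of blocks in shape (S2), and the part of even size in the other two shapes. Write $R=R_1R_2$, where $R_1$ counts the choices of $X$, and $R_2$ counts those of $Y$ given $X$. A set $X$ is a part of at most one member of $\mathscr T$. So for a given shape and a given $|X|$, the contribution to $\mu(H)$ is at most $fM/(I_k\min R_2)$, the minimum being over the types that occur. The values of $R_2$ are
\[
\text{(S1)}\ \binom{2u}u^k,\ u=b/k;\qquad\text{(S2)}\ \binom d{b/s}^s\ge d^s;\qquad\text{(S3)}\ \binom{2u}u,\ u=b/d .
\]
The numbers $u$ and $s$ are odd and at least $3$, and they determine $|X|$. The three shapes thus contribute at most $M/I_k$ times
\[
\theta_1=k^2\sum_u\binom{2u}u^{-k},\qquad\theta_2=\sum_s\frac s{d^s},\qquad\theta_3=\sum_u\binom{2u}u^{-1},
\]
each term being present only if its shape can occur. We have $\theta_1<0.0012$ for $k=3$, $\theta_1<0.001$ for $k\ge5$, and $\theta_3<0.055$. For $\theta_2$ there are four cases.
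\begin{itemize}
\item If $d=2$, then $s$ is a repeated entry of a standard type. So $s\ge7$ and $\theta_2<0.08$.
\item If $d=3$, then $s\ge5$, since $n-9$ is not an entry of a standard type when $6\mid n$. So $\theta_2<0.025$.
\item If $d=4$, then $\theta_2<0.053$.
\item If $d\ge5$, then $\theta_2<0.026$.
\end{itemize}
Recall that (S1) needs $d\ge8$ even and (S3) needs $d$ odd. For $k\ge4$ we conclude that
\[
\mu(H)\le\frac{B+0.081M}{I_k}<\frac{3^n}{250\,I_k}.
\]
By Lemma \ref{impr}, the subgroups with $k\ge4$ that contain $g$ contribute less than $101/250=0.404$ in all.

For $k=3$ only (S1) can occur, and $M=6I_3$. So $\mu(H)<B/I_3+0.0072$. If $n=18$, then $B/I_3<0.01$ and $\varphi_3\le2$. If $n\ge24$, then $B/I_3<0.0011$ and $\varphi_3\le9$. Either way these subgroups contribute less than $0.075$. Since $0.01+0.404+0.075<1/2$, the lemma holds for $n\ge18$.

Finally let $n=16$. The standard types are $(1,6,9)$, $(2,7,7)$, $(3,6,7)$, $(4,5,7)$ and $(5,5,6)$. No primitive group is involved. No element of standard type preserves a partition into four blocks, so $\mu(H)=B/I_4<0.003$ for $k=4$.

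For $k=8$ only the types $(5,5,6)$ and $(2,7,7)$ occur. A cell of the first type meets $H$ only if its part of size $6$ is a union of blocks. That part contains the point $1$, so there are at most $\binom72=21$ such cells. Each has proportion at most $1/(15\cdot4!)=1/360$ in $H$. At most $8$ cells of the second type meet $H$, each in proportion $1/6!$. Hence
\[
\mu(H)\le\frac{21}{360}+\frac8{720}+\frac1{315}<0.073 .
\]
This suffices if $g$ is a $16$-cycle, or if it has type $(5,5,6)$ and so lies in five such subgroups. If $g$ has type $(2,7,7)$, it lies in seven. Omitting its own cell, we get at most
\[
7\Big(\frac{21}{360}+\frac7{720}+\frac1{315}\Big)=\frac{359}{720}<\frac12 .\qedhere
\]
\end{proof}

Let $N$ be an even common multiple of the sizes of the cells. Replace each element of a cell $C$ by $N/|C|$ copies, so that every cell has $N$ vertices. Join two vertices in different cells if the corresponding permutations do not generate $G$. By Lemma \ref{degree} every degree is less than $N/2$. Theorem \ref{haxell} therefore gives $\omega_0-1$ pairwise generating odd permutations, one from each cell.

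Lastly, take a set of size $a_0$ not used by $\mathscr T$, and let $z$ be an element of type $T_0$ having this set as an orbit. With any of the chosen permutations, $z$ generates a transitive group not contained in $A_n$. By Lemma \ref{prim}(1) that group is $G$. Hence $\omega(G)\ge\omega_0$. \qed

\end{document}
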